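\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\Or}{\mathrm{O}}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title[Dodecahedral rational homology spheres that bound]{Dodecahedral rational homology $3$--spheres that bound geometrically: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer--free proof of the theorem of Ferrari, Kolpakov and Reid that infinitely many arithmetic hyperbolic rational homology $3$--spheres bound geometrically. One explicit family of covers of the right--angled dodecahedron bounds both compact and cusped hyperbolic $4$--manifolds.
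\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A closed connected orientable hyperbolic $3$--manifold {\em bounds geometrically} if it is isometric to the whole boundary of a connected, complete, finite--volume hyperbolic $4$--manifold with totally geodesic boundary. The $4$--manifold may be compact or may have cusps. The study of this property was begun by Long and Reid \cite{LR1, LR2}, and explicit examples built from right--angled polytopes were given in \cite{KMT, Mar}.

Ferrari, Kolpakov and Reid \cite{FKR} proved that infinitely many arithmetic {\em rational homology $3$--spheres}, that is, closed orientable $3$--manifolds with first Betti number zero, bound geometrically. They produced one family for compact $4$--manifolds and another for cusped ones. Their proof has two substantial ingredients. The Betti numbers are controlled by the theory of powerful pro--$p$ groups, following \cite{BE, CD}, with hypotheses that are verified in Magma. The $4$--manifolds come from the embedding theorem of \cite{KRS} for arithmetic manifolds, which rests on subgroup separability.

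We prove both of their main theorems without either ingredient, and with a single family. Let $\D\subset\H^3$ be the regular right--angled dodecahedron.

\begin{theoremx}\label{main-a}
For every $n\geq 1$ there is a hyperbolic rational homology $3$--sphere $M_n$, arithmetic of simplest type, with $\Vol(M_n)=8n\,\Vol(\D)$. For every even $n$, the manifold $M_n$ is the totally geodesic boundary of infinitely many compact hyperbolic $4$--manifolds.
\end{theoremx}

\begin{theoremx}\label{main-b}
For every even $n$, the same manifold $M_n$ is the totally geodesic boundary of infinitely many cusped hyperbolic $4$--manifolds of finite volume.
\end{theoremx}

The manifolds $M_n$ are obtained from a $4$--colouring of $\D$ and a map from its reflection group onto the infinite dihedral group. The key step is Proposition \ref{prop:QHS}, which shows that $b_1(M_n)=0$ for all $n$ at once. It reduces to the fact that two commuting point reflections have the same centre, applied along three short lists of group elements. Since $M_{2n}$ double covers $M_n$, it then bounds by Lemma \ref{lemma:bound}, as soon as $\D$ is a facet of a suitable $4$--polytope. We use the $120$--cell for Theorem \ref{main-a} and a truncated prism over $\D$ for Theorem \ref{main-b}. Apart from basic hyperbolic geometry, only the textbook facts listed in \S\ref{facts} are needed.

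Several of the ideas have precedents. Colourings go back to \cite{Ves, DJ}, and $M_1$ is the orientable small cover of Garrison and Scott \cite{GS}. The closest earlier work is \cite[\S 7]{FKR}, where one rational homology sphere that bounds is constructed by hand. It is a double cover of $M_1$ determined by three faces around a vertex, as is our $M_2$. That argument uses the cohomology formula for colourings \cite{CP}, and our lists play the role of the connected subcomplexes appearing there. Dihedral covers are a known device for keeping $b_1=0$. Infinite towers of hyperbolic rational homology spheres go back to Baker, Boileau and Wang \cite{BBW}, and other infinite arithmetic families appear in \cite{LL}. Lemma \ref{lemma:bound} combines the use of a free involution, as in \cite[\S 2]{Mar} and \cite[Lemma 3.1]{FKR}, with a standard retraction argument (compare \cite{LR3, KRS}). The $120$--cell was used in a similar way in \cite{KMT, Mar}. What we add is the family $M_n$ with its uniform homology computation, and the observation that dodecahedral manifolds serve in the cusped case too.

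As in \cite{FKR}, the $4$--manifolds are not required to be orientable, and we do not address the question raised there of finding orientable ones.

\section{Reflection groups and arithmeticity}
\label{prelim}

\subsection{Standard facts}
\label{facts}

We use the following results.

\begin{enumerate}
\item[(F1)] {\em Poincar\'e's theorem} \cite[Chapter 7]{Rat}, \cite[Chapter 5]{VS}. Let $\cP\subset\H^d$ be a finite--volume polytope whose dihedral angles are submultiples of $\pi$. The reflections $s_F$ in its facets generate a discrete group, with defining relations $s_F^2=1$, and $(s_Fs_{F'})^m=1$ whenever $F$ and $F'$ meet at angle $\pi/m$. Every orbit meets $\cP$ exactly once. The stabiliser of $x\in\cP$ is generated by the reflections in the facets containing $x$.
\item[(F2)] {\em The theorems of Selberg and Malcev} \cite[Chapter 7]{Rat}. A finitely generated group of real matrices has a torsion--free subgroup of finite index, and is residually finite.
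\item[(F3)] {\em Shapiro's lemma} \cite[III.5--6]{Bro}. If a group $G$ acts transitively on a finite set $X$ with point stabiliser $E$, then $H^1(G,\Q[X])\cong H^1(E,\Q)=\mathrm{Hom}(E,\Q)$.
\end{enumerate}

\subsection{The dodecahedral group}
\label{dodecahedron}

Let $R$ be the group generated by the reflections in the faces of $\D$. We use the same symbol for a face and its reflection, and read the subscripts $1,2,3$ modulo $3$.

Let $a_1,a_2,a_3$ be the faces at one vertex. Let $b_i$ be the face other than $a_i$ that is adjacent to both $a_{i+1}$ and $a_{i+2}$. Let $c_i$ be opposite to $b_i$, and $d_i$ opposite to $a_i$. Writing $\sim$ for adjacency, the thirty edges of $\D$ are
\begin{equation}\label{eq:adjacent}
\begin{gathered}
a_i\sim a_j,\quad a_i\sim b_j,\quad b_i\sim c_j,\quad c_i\sim d_j,\quad d_i\sim d_j \qquad (i\neq j),\\
a_i\sim c_i,\quad b_i\sim d_i.
\end{gathered}
\end{equation}
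For instance, the neighbours of $a_1$ in cyclic order are $a_2,a_3,b_2,c_1,b_3$, and those of $b_1$ are $a_2,a_3,c_3,d_1,c_2$. By (F1), the defining relations of $R$ say that these twelve generators are involutions and that adjacent ones commute.

\subsection{Arithmeticity}
\label{arith}

Let $\mathrm{f}$ be a quadratic form over a totally real number field with ring of integers $\mathcal{O}$. Suppose that $\mathrm{f}$ has signature $(3,1)$ and that its other Galois conjugates are positive definite. Then $\Or(\mathrm{f},\mathcal{O})$ acts discretely on $\H^3$, and lattices commensurable with its image are called {\em arithmetic of simplest type}.

It is classical that $R$ is such a lattice (see \cite{Bug}), and this is quickly checked. Put $\tau=(1+\sqrt5)/2$ and $\mathrm{f}=x_1^2+x_2^2+x_3^2-\tau x_4^2$, whose conjugate is positive definite. The cyclic permutations $w$ of $(0,\pm1,\pm\tau)$ are the vertices of a regular icosahedron, and neighbouring vertices have inner product $\tau$. So the twelve vectors $(w,1)$ are normals to the faces of a regular right--angled dodecahedron. Since $\mathrm{f}(w,1)=2$, the corresponding reflections lie in $\Or(\mathrm{f},\Z[\tau])$. The group $R$ is cocompact, so its index there is finite.

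\section{Bounding by means of a retraction}
\label{criterion}

Identify $\H^3$ with a hyperplane $H\subset\H^4$.

\begin{lemma}\label{lemma:bound}
Let $\cP\subset\H^4$ be a finite--volume polytope having $\D$ as a facet, such that:
\begin{enumerate}
\item every dihedral angle of $\cP$ is $\pi/2$ or $\pi/4$;
\item the other facets that meet $\D$ are twelve facets orthogonal to it, one along each face.
\end{enumerate}
Let $\Gamma<R$ be torsion--free of finite index, and let $\Gamma'<\Gamma$ have index $2$. Then $\H^3/\Gamma'$ is the totally geodesic boundary of connected hyperbolic $4$--manifolds of arbitrarily large finite volume. These are compact if $\cP$ is compact, and cusped otherwise.
\end{lemma}

\begin{proof}
Let $G$ be the reflection group of $\cP$, and let $s\in G$ be the reflection in $H$. The reflections in the twelve facets of (2) preserve $H$ and each of its sides, and generate a copy of $R$ commuting with $s$. Put $G_0=R\times\langle s\rangle$. We first claim that
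\begin{equation}\label{eq:precise}
g\in G \ \text{ and }\ gH\cap H\neq\emptyset \quad\Longrightarrow\quad g\in G_0.
\end{equation}
The $R$--translates of $\D$ cover $H$. So, after multiplying $g$ on both sides by elements of $R$, we may assume that $gx=y$ with $x,y\in\D$. By (F1), $x=y$ and $g$ is a product of reflections in facets containing $x$. These lie in $G_0$ by (2), which proves the claim.

By (1), all exponents in the presentation of $G$ are even. Hence there is a retraction $r\colon G\to G_0$ that fixes the thirteen generators of $G_0$ and kills the others. By (F2), choose a torsion--free normal subgroup $T\lhd G$ of finite index, and set
$$K=T\cap\ker r,\qquad \widetilde\Gamma=\Gamma'\cup(\Gamma\setminus\Gamma')s,\qquad \Lambda=K\widetilde\Gamma.$$
Here $\widetilde\Gamma$ is a subgroup of $G_0$ isomorphic to $\Gamma$, and $K$ is normal in $G$. Thus $\Lambda=K\rtimes\widetilde\Gamma$ is a torsion--free group with
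\begin{equation}\label{eq:index}
\Lambda\cap G_0=\widetilde\Gamma,\qquad [G:\Lambda]=[\ker r:K]\,[G_0:\widetilde\Gamma]<\infty.
\end{equation}

By \eqref{eq:precise} and \eqref{eq:index}, the closed manifold $S=H/\widetilde\Gamma$ embeds as a totally geodesic hypersurface in $N=\H^4/\Lambda$. The elements of $\widetilde\Gamma$ that preserve each side of $H$ are exactly those of $\Gamma'$. So $S$ is one--sided, and its unit normal bundle is $H/\Gamma'$. Cutting $N$ along $S$ gives a connected manifold $W$ with totally geodesic boundary $H/\Gamma'$. It has volume $[G:\Lambda]\,\Vol(\cP)$, and it is compact exactly when $\cP$ is.

Finally, $G_0$ preserves a hyperplane, so it has infinite index in the lattice $G$. Hence $\ker r$ is infinite. As $G$ is residually finite, we can choose $T$ so that $[\ker r:K]$, and with it $\Vol(W)$, is as large as we wish.
\end{proof}

\section{Dihedral towers of rational homology spheres}
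\label{towers}

\subsection{The manifolds}
\label{manifolds}

Let $e_1,e_2,e_3$ be the standard basis of $(\Z/2\Z)^3$. Define a homomorphism $\lambda\colon R\to(\Z/2\Z)^3$ by the colouring
$$\lambda(a_i)=\lambda(b_i)=e_i,\qquad \lambda(c_i)=e_1+e_2+e_3,\qquad \lambda(d_i)=e_{i+1}.$$
By \eqref{eq:adjacent}, adjacent faces have different colours, and any three of the four colours are linearly independent. So $\lambda$ is injective on the stabiliser of each vertex of $\D$. Every element of finite order in $R$ is conjugate into such a stabiliser, so $\ker\lambda$ is torsion--free. Each colour has odd coordinate sum, so $\ker\lambda$ preserves orientation.

Let $D_\infty=\langle\alpha,\delta\mid\alpha^2=\delta^2=1\rangle$ act on $\Z$ by $\alpha(x)=-x$ and $\delta(x)=1-x$. This induces a transitive action on $\Z/n\Z$ for every $n\geq1$. No $a_i$ is adjacent to any $d_j$, so there is a homomorphism $\phi\colon R\to D_\infty$ with
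$$\phi(a_i)=\alpha,\qquad \phi(b_i)=\phi(c_i)=1,\qquad \phi(d_i)=\delta.$$

Let $R$ act on $X_n=(\Z/2\Z)^3\times\Z/n\Z$ by $g(e,x)=(e+\lambda(g),\,\phi(g)x)$. The action is transitive, because $\phi$ is onto and the $b_i$ act transitively on the first factor and trivially on the second. We define
$$\Gamma_n=\mathrm{Stab}_R(0,0),\qquad M_n=\H^3/\Gamma_n.$$
Then $\Gamma_n<\ker\lambda$ and $[R:\Gamma_n]=8n$. Together with \S\ref{arith}, this shows that $M_n$ is a closed orientable hyperbolic $3$--manifold of volume $8n\,\Vol(\D)$, arithmetic of simplest type. Moreover $\Gamma_{2n}$ is contained in $\Gamma_n$, necessarily with index $2$.

\subsection{The first Betti number}

\begin{prop}\label{prop:QHS}
For every $n\geq1$, the manifold $M_n$ is a rational homology $3$--sphere.
\end{prop}

\begin{proof}
By Poincar\'e duality it suffices to show that $H^1(\Gamma_n,\Q)=0$. For a character $\chi\colon(\Z/2\Z)^3\to\{\pm1\}$, write $\chi(g)$ for $\chi(\lambda(g))$. Let $V_\chi$ be the vector space $\Q[\Z/n\Z]$, with $g\in R$ acting as $\chi(g)\phi(g)$. Then $\Q[X_n]\cong\bigoplus_\chi V_\chi$, so (F3) gives
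$$H^1(\Gamma_n,\Q)\cong\bigoplus_\chi H^1(R,V_\chi).$$
A cocycle $z\colon R\to V_\chi$ defines an affine action $v\mapsto gv+z(g)$ of $R$ on $V_\chi$, and $z$ is a coboundary exactly when this action has a fixed point. We fix $\chi$ and $z$, and find such a point.

Let $g$ be one of the involutions
\begin{equation}\label{eq:involutions}
b_i,\qquad c_i,\qquad a_ia_j,\qquad d_id_j\qquad(i\neq j).
\end{equation}
Then $\phi(g)=1$, so $g$ acts by $v\mapsto\chi(g)v+z(g)$. There are two possibilities.
\begin{itemize}
\item If $\chi(g)=1$, then $g$ acts as a translation whose square is trivial, hence as the identity.
\item If $\chi(g)=-1$, then $g$ acts as a point reflection. Its unique fixed point, or {\em centre}, is fixed by every element of $R$ that commutes with $g$.
\end{itemize}
In particular, commuting point reflections have the same centre.

If $\chi$ is trivial, all the elements \eqref{eq:involutions} act as the identity. The quotient of $R$ by their normal closure is identified with $D_\infty$ by $\phi$, so $z$ comes from a cocycle on $D_\infty$. The stabiliser in $D_\infty$ of $0\in\Z/n\Z$ is generated by the involutions $x\mapsto-x$ and $x\mapsto n-x$, and has no non--zero homomorphism to $\Q$. By (F3), $z$ is a coboundary.

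Now let $\chi$ be non--trivial. Our definitions are invariant under a cyclic shift of the subscripts, so we may assume that $\chi$ is one of the following three characters.
$$
\begin{array}{c|l}
(\chi(e_1),\chi(e_2),\chi(e_3)) & \text{point reflections}\\ \hline
(-,-,-) & c_1,\ \ b_2,\ \ c_3,\ \ b_1,\ \ c_2\\
(-,+,+) & c_1,\ \ d_2d_3,\ \ d_1d_3,\ \ c_2,\ \ b_1,\ \ c_3\\
(+,-,-) & b_2,\ \ a_1a_3,\ \ a_1a_2,\ \ b_3
\end{array}
$$
In each row, $\chi=-1$ on every listed element, and consecutive elements commute by \eqref{eq:adjacent}. So the elements of the row have a common centre $p$.

The first two rows contain $c_1$, $c_2$ and $c_3$. Every generator of $R$ commutes with one of these, and so fixes $p$.

In the third row, $p$ is the centre of $b_2$ and $b_3$. Each of $a_1,a_2,a_3,d_2,d_3$ commutes with one of these, and so fixes $p$. We have $\chi=1$ on $b_1$, on the $c_i$ and on $d_1d_2$, so these act as the identity. Again every generator fixes $p$.
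\end{proof}

\section{The compact case}
\label{compact}

\begin{proof}[Proof of Theorem \ref{main-a}]
The first assertion follows from \S\ref{manifolds} and Proposition \ref{prop:QHS}. The regular right--angled $120$--cell is a compact polytope in $\H^4$ whose facets are isometric to $\D$ (see for example \cite{KMT}), and it satisfies conditions (1) and (2) of Lemma \ref{lemma:bound}. For even $n$, apply that lemma with $\Gamma=\Gamma_{n/2}$ and $\Gamma'=\Gamma_n$. The resulting $4$--manifolds have unbounded volumes, so there are infinitely many of them.
\end{proof}

\section{The cusped case: a truncated prism}
\label{cusped}

It remains to find a non--compact substitute for the $120$--cell. The polytope below is made of $120$ copies of a truncated orthoscheme with Schl\"afli symbol $[5,3,4,4]$, a type of polytope studied by Im Hof \cite{IH}. We construct it directly.

\begin{lemma}\label{lemma:prism}
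There is a non--compact polytope $\cP\subset\H^4$ of finite volume that has $\D$ as a facet and satisfies conditions {\rm(1)} and {\rm(2)} of Lemma \ref{lemma:bound}.
\end{lemma}

\begin{proof}
We use the Klein model in the unit ball of $\R^3\times\R$, where $H$ is the section by $\R^3\times\{0\}$. Recall that, for unit vectors $u$ and $u'$, the dihedral angle $\theta$ between the half--spaces $\langle x,u\rangle\leq k$ and $\langle x,u'\rangle\leq k'$ satisfies
\begin{equation}\label{eq:angle}
\cos\theta=\frac{kk'-\langle u,u'\rangle}{\sqrt{(1-k^2)(1-k'^2)}}.
\end{equation}
In particular, if $|p|>1$ then the polar hyperplane $\langle x,p\rangle=1$ is orthogonal to every hyperplane of $\H^4$ whose Euclidean extension contains $p$.

Centre $\D$ at the origin, so that it is a regular Euclidean dodecahedron. Let $k$ and $\rho$ be the Euclidean distances from the origin to its faces and to its edge midpoints. By \eqref{eq:angle}, the unit normals $u,u'$ of two adjacent faces satisfy $\langle u,u'\rangle=k^2$. The midpoint of their common edge is therefore $k(u+u')/(1+k^2)$, and $\rho^2=2k^2/(1+k^2)$. Define $h>0$ by
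$$h^2=1-\rho^2=\frac{1-k^2}{1+k^2},$$
and consider the Euclidean prism $\D\times[0,h]$. Its twelve sides are orthogonal to the base $\D$, and adjacent sides are orthogonal to each other. The angle $\theta$ between a side and the top is acute by \eqref{eq:angle}, and
$$\cos^2\theta=\frac{k^2h^2}{(1-k^2)\rho^2}=\frac12.$$
So $\theta=\pi/4$.

The midpoints $(m,h)$ of the top edges lie on the unit sphere, and the twenty top vertices $p=(v,h)$ lie outside it. We truncate each $p$ by its polar hyperplane. This hyperplane meets the three top edges at $p$ in their midpoints, since $\langle m,v\rangle+h^2=\rho^2+h^2=1$. It meets the vertical edge at $p$ in the point $(v,t)$ with $|v|^2+th=1$. As $\rho<|v|<1$, we have $0<t<h$, and hence $|v|^2+t^2<1$. Thus the truncation removes the simplex spanned by $p$ and these four points. Two such simplices have at most an ideal point $(m,h)$ in common, as one sees by projecting them to $\D$.

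What remains of the prism is the convex hull $\cP$ of the points $(v,0)$ and $(v,t)$, which lie in $\H^4$, and the ideal points $(m,h)$. So $\cP$ is non--compact and has finite volume. In $\H^4$, each new facet meets only the top and the three sides through the corresponding vertex $p$, and is orthogonal to them. This gives (1). The new facets and the top miss $\D$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-b}]
Apply Lemma \ref{lemma:bound} to the polytope of Lemma \ref{lemma:prism}, again with $\Gamma=\Gamma_{n/2}$ and $\Gamma'=\Gamma_n$.
\end{proof}

\begin{rem}
The examples of \cite{FKR} have two further features, which are not part of the main theorems there and which ours lack. First, their towers have injectivity radius tending to infinity, whereas all our groups $\Gamma_n$ contain the infinite group $\ker\lambda\cap\ker\phi$. Second, their cusped $4$--manifolds are obtained from arithmetic ones, which is why \cite{FKR} needs a second family of $3$--manifolds, defined over $\Q$. Giving up this feature is what lets us use a single family.
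\end{rem}

\end{document}
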